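\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=1in]{geometry}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\e}{\epsilon}
\newcommand{\G}{\Gamma}
\newcommand{\s}{\sigma}
\newcommand{\cA}{{\cal A}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cV}{{\cal V}}
\newcommand{\ff}{\mathfrak{f}}

\begin{document}

\begin{center}
{\Large\bf On the complete set of Killing spinors\\[4pt]
of deformed D3-brane backgrounds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip .3in
\centerline{\bf Abstract}
\medskip
\noindent
We determine all Killing spinors of the type-IIB backgrounds obtained from D3-brane solutions by
homogeneous Yang--Baxter deformations with a bosonic unimodular $r$-matrix. This class contains the
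duals of real $\beta$-deformed ${\cal N}=4$ Yang--Mills and of its Coulomb branch. We write the deformed
Killing spinor equations exactly in terms of the undeformed geometry. In general they admit solutions
with no undeformed counterpart. We prove that there are none for D3-branes, either at the conformal
point or away from it, and give the spinors in closed form. It follows that a non-trivial deformation of
$AdS_5\times S^5$ in this class has $0,2,4,6,8,12,14$ or $16$ supercharges. All these values occur, and we
classify the deformations with sixteen.

\section{Introduction}

The exactly marginal $\beta$-deformation of ${\cal N}=4$ Yang--Mills \cite{LS} has, for real $\beta$, a
gravity dual which follows from $AdS_5\times S^5$ by a T-duality, a shift and a second T-duality (TsT)
\cite{LM}. The same steps produce a three-parameter family \cite{Frolov} and, when applied to multicenter
D3-brane solutions, describe part of the Coulomb branch of the deformed theory \cite{HSZ1}. Hern\'andez,
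Sfetsos and Zoakos \cite{HSZ2} integrated the Killing spinor equations of the $\beta$-deformed background
component by component at the conformal point. TsT transformations are now understood as the abelian
members of the family of homogeneous Yang--Baxter deformations \cite{KMY,BW1,BW2}, which can be applied to
any solution with suitable isometries. We will call the undeformed solution the seed.

It is known that a Killing spinor survives a T-duality if its Kosmann derivative along the isometry
vanishes \cite{Hassan,KLMO}. For Yang--Baxter deformations of $AdS_5\times S^5$ one counts the
supercharges which leave the $r$-matrix invariant \cite{vT,BW1,BD}. The closest results to ours are those
of Orlando, Reffert, Sekiguchi and Yoshida \cite{ORSY1,ORSY2}. They derived a formula for the surviving
spinors after a sequence of TsT transformations, and conjectured that it holds for general $r$-matrices
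(see also \cite{KM}). These analyses decide which supersymmetries of the seed survive. They leave open
whether the deformed background has further ones, and for some seeds it does. To our knowledge this
question has been settled only by direct computation in particular backgrounds, as in \cite{HSZ2} or for
the Schr\"odinger solutions of \cite{BKP,DG}.

In this note we will settle it for all bosonic unimodular $r$-matrices, abelian or not, both for
$AdS_5\times Y_5$ and for an arbitrary distribution of D3-branes. We will first recall the deformed
backgrounds. We will then compute their supersymmetry variations on an arbitrary spinor and for an
arbitrary seed, which proves an amended form of the conjecture of \cite{ORSY2} for these $r$-matrices. The
Yang--Baxter equation leads to a simple integrability condition, from which we will obtain our main result:
{\em the Killing spinors of a deformed D3-brane background are, up to an explicit local Lorentz rotation,
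exactly the Killing spinors of the seed which are invariant under the isometries entering the $r$-matrix.}
Finally, we will extend the explicit spinor of \cite{HSZ2} to the Coulomb branch backgrounds and find all
possible amounts of supersymmetry of the deformations of $AdS_5\times S^5$.

\section{Deformed backgrounds}

Consider a type-IIB seed with string frame metric $g$, two-form $B$, dilaton $\Phi$ and R-R bispinor $\cS$,
which includes a factor $e^\Phi$. Let $k_I$ be a basis of a Lie algebra $\ff$ of Killing vectors leaving all
these fields invariant, with $[k_I,k_J]=f_{IJ}{}^Kk_K$. The deformation is specified by a constant
antisymmetric matrix obeying the classical Yang--Baxter equation and the unimodularity condition,
\be
r^{IJ}r^{KL}f_{JL}{}^M+\hbox{cyclic in }(I,K,M)=0\ ,\qquad r^{IJ}f_{IJ}{}^K=0\ .
\label{cybe}
\ee
The first condition makes $\Theta^{mn}=r^{IJ}k_I^mk_J^n$ a Poisson bivector. It also makes the image of $r$ a
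subalgebra, so that we may take $r$ to be invertible. Then $r^{-1}$ is a non-degenerate two-cocycle on $\ff$,
and the second condition is equivalent to $f_{IJ}{}^J=0$ \cite{BW1}. By a theorem of Chu \cite{Chu}, a Lie
algebra with these two properties is solvable. Hence
\be
\ff\ \hbox{is solvable}\ ,\qquad {\rm Tr}\,({\rm ad}_h)=0\quad\hbox{for all } h\in\ff\ .
\label{solv}
\ee

With $E=g+B$, the deformed NS-NS fields are
\be
\tilde g+\tilde B=(1+E\Theta)^{-1}E\ ,\qquad e^{-2\tilde\Phi}\sqrt{-\tilde g}=e^{-2\Phi}\sqrt{-g}\ .
\label{def}
\ee
We work on a connected open set where $\det(1+sE\Theta)\neq0$ for $0\le s\le1$. An orthonormal frame of
vectors $e_a$ for $g$ gives two orthonormal frames for $\tilde g$, labelled by $t=\pm$,
\be
\tilde e^{(t)}_a=e_a+r^{IJ}\kappa^t_{Ia}k_J\ ,\qquad \kappa^t_{Ia}=(B_{ab}+t\,\eta_{ab})k_I^b\ .
\label{frames}
\ee
Let $\Omega$ be the spinorial Lorentz transformation which converts components in the frame $\tilde e^{(-)}$
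into components in the frame $\tilde e^{(+)}$. The bispinor is an off-diagonal matrix in the doublet of
Majorana--Weyl spinors $(\e_+,\e_-)$, on which $\s_3=t$. In the frame $\tilde e^{(+)}$ its deformation is
\be
\tilde\cS_{+-}=\cS_{+-}\Omega^{-1}\ ,\qquad \tilde\cS_{-+}=\Omega\,\cS_{-+}\ .
\label{RR}
\ee
Equations \eqref{def} and \eqref{RR} are, in our conventions, the rules of \cite{BW2}, where it is shown that
they give a solution of type-IIB supergravity.

We will write an arbitrary spinor doublet of the deformed background as
\be
\tilde\e=(\e_+,\ \Omega\,\e_-)\ .
\label{map}
\ee
This amounts to referring $\e_t$ to the frame $\tilde e^{(t)}$. With this choice the components of the
bispinor are those of the seed.

\subsection{The D3-brane backgrounds}

The seeds of main interest have only a metric and a self-dual five-form, with $B=0$ and a constant dilaton.
We will consider two classes.

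\medskip\noindent
{\bf The conformal case:} The seed is $AdS_5\times Y_5$, with $Y_5$ any compact Einstein manifold of positive
curvature. The algebra $\ff$ may lie anywhere in the isometry algebra
$\mathfrak{so}(2,4)\oplus\mathfrak{isom}(Y_5)$.

\medskip\noindent
{\bf The Coulomb branch:} The seed is
\be
ds^2=H^{-1/2}\eta_{\mu\nu}dx^\mu dx^\nu+H^{1/2}ds^2(X_6)\ ,\qquad
e^\Phi F_5=\pm(1+*)\,dH^{-1}\wedge d^4x\ ,
\label{D3}
\ee
where $X_6$ is Ricci-flat and $H$ is any non-constant positive harmonic function on it. We take
$\ff\subset\mathfrak{iso}(1,3)\oplus\mathfrak k$, where $\mathfrak k$ consists of Killing vectors of $X_6$
which preserve $H$. We assume that $\mathfrak k$ generates a compact group or, if $X_6$ is flat, that it is a
subalgebra of $\mathfrak{iso}(6)$. In both cases the adjoint action of $\mathfrak k$ has purely imaginary
eigenvalues.

\section{Supersymmetry}

We use the conventions of \cite{HSZ2}. With $\cH=dB$, the gravitino and dilatino variations are
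\be
\begin{aligned}
\cD_a\e&=\nabla_a\e-\tfrac18\cH_{abc}\G^{bc}\s_3\e+\tfrac18\cS\G_a\e\ ,\\
\Delta\e&=\slashed\partial\Phi\,\e-\tfrac1{12}\cH_{abc}\G^{abc}\s_3\e+\tfrac18\G^a\cS\G_a\e\ .
\end{aligned}
\label{susy}
\ee
The second one can be traded for a combination which is free of R-R fields,
\be
\cQ\equiv\G^a\cD_a-\Delta=\slashed\nabla-\slashed\partial\Phi-\tfrac1{24}\cH_{abc}\G^{abc}\s_3\ .
\ee
The spin connection is $\omega_{cab}=g(e_a,\nabla_ce_b)$. The Kosmann derivative along $k_I$ is
\be
\cL_I\e=k_I^a\nabla_a\e+\tfrac14\nabla_ak_{Ib}\G^{ab}\e=k_I(\e)-\tfrac14\lambda_{Iab}\G^{ab}\e\ ,\qquad
\lambda_{Iab}=g([k_I,e_a],e_b)\ .
\label{kos}
\ee
It obeys $[\cL_I,\cL_J]=f_{IJ}{}^K\cL_K$. It commutes with $\cD$, provided that it acts on the one-form index
as the ordinary Lie derivative $L_I$ \cite{FOF}.

\subsection{The deformed supersymmetry variations}

We first express $\cD$ and $\cQ$ through the Dorfman bracket, as is customary in generalized geometry
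\cite{CSW}. For sums of a vector and a one-form, $U=X+\xi$ and $V=Y+\xi'$, let
\be
\langle U,V\rangle=\xi(Y)+\xi'(X)\ ,\qquad [U,V]=[X,Y]+L_X\xi'-\iota_Yd\xi\ .
\ee
If $\partial_U=X^m\partial_m$ acts on coordinate components, we have
\be
\cF(U,V,W)\equiv\langle[U,V],W\rangle
=\langle\partial_UV,W\rangle-\langle\partial_VU,W\rangle+\langle\partial_WU,V\rangle\ ,
\label{F}
\ee
and $\partial$ may be replaced by $\nabla$ since the Christoffel symbols cancel. A vector has two lifts,
$X^t=X+X^m(B+tg)_{mn}dx^n$, with $\langle X^s,Y^t\rangle=(s+t)\,g(X,Y)$. For signs $s,t,p$ we get from \eqref{F}
\be
\cF(X^s,Y^t,Z^p)=(t+p)g(\nabla_XY,Z)-(s+p)g(\nabla_YX,Z)+(s+t)g(\nabla_ZX,Y)+\cH(X,Y,Z)\ .
\ee
In particular $\cF(e_c^{-t},e_a^t,e_b^t)=-2t\,\omega_{cab}+\cH_{cab}$ and
$\cF(e_a^t,e_b^t,e_c^t)=-6t\,\omega_{[abc]}+\cH_{abc}$. Therefore
\be
\begin{aligned}
(\cD_X\e)_t&=X(\e_t)-\tfrac t8\,\cF(X^{-t},e_a^t,e_b^t)\G^{ab}\e_t+\tfrac18\cS_{t,-t}\slashed X\e_{-t}\ ,\\
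(\cQ\e)_t&=\G^a\big(e_a+\tfrac12\,{\rm div}\,e_a\big)\e_t-\tfrac t{24}\,\cF(e_a^t,e_b^t,e_c^t)\G^{abc}\e_t\ ,
\end{aligned}
\label{gg}
\ee
where the divergence is taken with the measure $e^{-2\Phi}\sqrt{-g}$.

The deformation acts through the map $OU=U+r^{IJ}U_Ik_J$, where $U_I=\langle U,k_I\rangle$. It preserves the
pairing, and by \eqref{def} it sends $e_a^t$ to the lift of $\tilde e_a^{(t)}$ built from
$\tilde B+t\tilde g$. We will need the identity
\be
\cF(OU,OV,OW)=\cF(U,V,W)+r^{IJ}\Big(U_I\langle L_JV,W\rangle-V_I\langle L_JU,W\rangle
+W_I\langle L_JU,V\rangle\Big)\ .
\label{lemma}
\ee
For invariant frames this is the invariance of the generalized fluxes found in \cite{BVW}. The additional
terms for general frames appear in \cite{BMP}, in an analysis of the bosonic action.

We include a short proof. Each side, regarded as a function $T(U,V,W)$, contains no derivative of $W$ and obeys
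\be
T(U,V,W)+T(U,W,V)=\partial_{OU}\langle V,W\rangle\ ,\quad
T(U,V,W)+T(V,U,W)=\partial_{OW}\langle U,V\rangle\ .
\ee
The difference of the two sides is thus a totally antisymmetric tensor, and it suffices to evaluate it on
vectors and exact one-forms. On $(X,Y,W)$ both sides equal $\langle[X,Y],W\rangle$. On $(X,df,dh)$ both equal
$X\{f,h\}-\{Xf,h\}-\{f,Xh\}$, where $\{f,h\}=\Theta^{mn}\partial_mf\partial_nh$. On three exact forms the right
side vanishes term by term. The left side vanishes too, because the Jacobi identity gives
$[O\,df,O\,dh]=O\,d\{f,h\}$. This proves \eqref{lemma}.

We now write \eqref{gg} for the deformed background, with the frame $\tilde e^{(t)}$ for $\e_t$ and with
$X=\tilde e_c^{(-t)}$. The R-R term is unchanged. The derivative terms change according to \eqref{frames}.
Since $L_Je_a^t=\lambda_{Ja}{}^be_b^t$, the changes in the remaining terms are
\be
\begin{aligned}
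\delta\cF(e_c^{-t},e_a^t,e_b^t)&=2t\,r^{IJ}\kappa^{-t}_{Ic}\lambda_{Jab}\ ,\\
\delta\cF(e_a^t,e_b^t,e_c^t)\,\G^{abc}&=6t\,r^{IJ}\kappa^t_{Ia}\lambda_{Jbc}\G^{abc}\ ,\\
\delta\,{\rm div}\,e_a=r^{IJ}k_J(\kappa^t_{Ia})&=r^{IJ}\lambda_{Ja}{}^b\kappa^t_{Ib}
-r^{IJ}f_{IJ}{}^K\kappa^t_{Ka}\ .
\end{aligned}
\ee
In the last line we used that the measure is undeformed and that ${\rm div}\,k_J=0$. Its final term vanishes
by unimodularity. With the aid of $\G^a\G^{bc}=\G^{abc}+\eta^{ab}\G^c-\eta^{ac}\G^b$, all the changes assemble
into Kosmann derivatives \eqref{kos}. Defining
\be
\chi^I=r^{IJ}\cL_J\e\ ,\qquad \Psi^a=k_I^a\chi^I\ ,
\ee
we find, for any spinor and to all orders in $r$,
\be
\tilde\cD_a\e=\cD_a\e+(B_{ab}-\s_3\eta_{ab})\Psi^b\ ,\qquad
\tilde\cQ\e=\cQ\e+\G^a(B_{ab}+\s_3\eta_{ab})\Psi^b\ .
\ee
Thus \eqref{map} is a Killing spinor of the deformed background if and only if
\be
\cD_a\e=(\s_3\eta_{ab}-B_{ab})\Psi^b\ ,\qquad \Delta\e=2\s_3\G_a\Psi^a\ .
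\label{master}
\ee
These equations involve only the fields of the seed, and they are linear in $r$.

\subsection{Inherited and accidental Killing spinors}

Every Killing spinor of the seed with $\cL_I\e=0$ solves \eqref{master}. We will call these solutions
{\em inherited} and all others {\em accidental}.

A solution is inherited if and only if $\Psi^a$ vanishes identically. Indeed, if $\Psi^a=0$ then
$\cD\e=\Delta\e=0$, and so $\cD\chi^I=0$. Expand $\chi^I=c^I_\alpha\e^\alpha$, with constant coefficients, in a
basis of $\cD$-parallel spinors. The $\e^\alpha$ are independent at every point, so $\Psi^a=0$ gives
$c^I_\alpha k_I=0$ on an open set. A Killing vector vanishing on an open set is zero. Hence $c^I_\alpha=0$, and
$\cL_I\e=0$ because $r$ is invertible.

For $B=0$ the rotation in \eqref{map} is the spinorial form of $(1-\Theta)^{-1}(1+\Theta)$. It is given by
\cite{Hassan,SS}
\be
\Omega=\frac{1}{\sqrt{\det(1+\Theta)}}\sum_{p=0}^5\frac{1}{2^pp!}\,
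\Theta_{a_1b_1}\cdots\Theta_{a_pb_p}\G^{a_1b_1\cdots a_pb_p}\ .
\label{Omega}
\ee
We have thus established the construction conjectured in \cite{ORSY2} for every $r$ obeying \eqref{cybe}, with
two amendments. First, the projection proposed there is the trace $\G_a\Psi^a=0$, which its authors noticed is
not always sufficient. The exact condition is $\Psi^a=0$. Second, their rotation through a single angle agrees
with \eqref{Omega} when $\Theta\wedge\Theta=0$, but must be replaced by it in general.

Accidental spinors do exist. Take flat space, $ds^2=2dx^+dx^-+dx_1^2+\dots+dx_8^2$, with $k_1=\partial_+$,
$k_2=x_1\partial_2-x_2\partial_1$ and $r^{12}=\gamma$. No constant spinor is invariant under $k_2$, so nothing
is inherited. However, for $\e=\e(x^-)$ we have $\Psi_mdx^m=\frac12\gamma\,\G^{12}\e\,dx^-$, and \eqref{master} is
solved by
\be
\e=e^{\frac12\gamma x^-\G^{12}\s_3}\e_0\ ,\qquad \G^-\e_0=0\ .
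\label{wave}
\ee
These are the sixteen standard Killing spinors of the resulting plane wave. Similarly, undoing the
$\beta$-deformation raises the number of supercharges from $8$ to $32$. Any proof that accidental spinors are
absent must therefore use the geometry of the seed.

\subsection{The integrability condition}

From now on $B=0$. Then $\cD_a=\nabla_a+\cA_a$, where $\cA_a=\frac18\cS\G_a$ anticommutes with $\s_3$, and the
first equation in \eqref{master} is $\cD_a\e=\s_3k_{Ia}\chi^I$. Acting on it with $r^{IJ}\cL_J$ gives
\be
\cD_a\chi^I=\s_3k_{Ka}T^{IK}\ ,\qquad T^{IK}=r^{IJ}f_{JL}{}^K\chi^L+r^{IJ}r^{KL}\cL_J\cL_L\e\ .
\ee
The antisymmetric part of this matrix is
\be
T^{IK}-T^{KI}=\big(r^{MJ}r^{IL}f_{JL}{}^K+r^{KJ}r^{ML}f_{JL}{}^I+r^{IJ}r^{KL}f_{JL}{}^M\big)\cL_M\e\ ,
\ee
which vanishes by the Yang--Baxter equation. Differentiating $\e$ once more,
\be
\cD_a\cD_b\e=-2\s_3\cA_a\Psi_b+\s_3\nabla_ak_{Ib}\,\chi^I+k_{Ib}k_{Ka}T^{IK}\ .
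\ee
The last term is symmetric in $a$ and $b$. In terms of the curvature $\cR_{ab}$ of the undeformed connection
$\cD$ we are left with
\be
\tfrac12\s_3\cR_{ab}\,\e=\nabla_ak_{Ib}\,\chi^I-\cA_a\Psi_b+\cA_b\Psi_a\ .
\label{int}
\ee
This is an algebraic relation between $\e$ and the $\chi^I$ at each point.

\section{Absence of accidental supersymmetry}

We will now show that for both classes of seeds in section 2.1, and for every $r$ obeying \eqref{cybe}, all
solutions of \eqref{master} have $\Psi_a=0$. The argument is local, so it requires no periodicity or boundary
condition on the spinor.

\subsection{The conformal case}

Let $\alpha$ label the directions of $AdS_5$ and $i$ those of $Y_5$. Up to a non-zero constant,
$\cA_a=\G^{01234}i\s_2\G_a$. It is covariantly constant. The matrix $\G^{01234}$ commutes with $\G_\alpha$ and
anticommutes with $\G_i$, so that $[\cA_\alpha,\cA_i]=0$. The metric is a direct product, and therefore
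$\cR_{\alpha i}=0$ and $\nabla_\alpha k_{Ii}=0$. The mixed components of \eqref{int} reduce to
\be
\G_\alpha\Psi_i=\G_i\Psi_\alpha\ .
\label{mixed}
\ee

By \eqref{solv} the projection of $\ff$ to the compact algebra $\mathfrak{isom}(Y_5)$ is solvable, and hence
abelian. Commuting Killing vectors cannot span a tangent space of $Y_5$, since the metric would then be
locally flat. At each point there is thus a unit vector $v$ tangent to $Y_5$ and orthogonal to all the $k_I$.
It satisfies $v^i\Psi_i=0$. Contracting \eqref{mixed} with $v^i$ gives $\slashed v\,\Psi_\alpha=0$, so that
$\Psi_\alpha=0$. Then \eqref{mixed} gives $\Psi_i=0$, and every Killing spinor is inherited.

\subsection{The Coulomb branch}

Let $\hat e_i$, with $i=4,\dots,9$, be an orthonormal frame of $X_6$ and $\hat\nabla$ its Levi-Civita
connection. We define
\be
u=H^{-1/2}\ ,\quad u_i=\hat\nabla_iu\ ,\quad n_i=-\frac{u_i}{4\sqrt u}\ ,\quad
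\Pi=\pm\G^{0123}i\s_2\ ,\quad P=\tfrac12(1-\Pi)\ ,
\ee
with the sign of $\Pi$ correlated with that of $F_5$. The matrix $\Pi$ squares to one, commutes with $\G_i$ and
anticommutes with $\G_\mu$ and $\s_3$. In the frame $e_\mu=u^{-1/2}\partial_\mu$, $e_i=u^{1/2}\hat e_i$, the
background \eqref{D3} has
\be
\cA_a=\slashed n\,\Pi\,\G_a\ ,\qquad \nabla_\mu=e_\mu-\G_\mu\slashed n\ ,\qquad
\nabla_i=\sqrt u\,\hat\nabla_i+\G_{ij}n_j\ .
\ee
The derivatives along $\partial_\mu$ and $\hat e_i$ are then
\be
\cD_{\partial_\mu}=\partial_\mu+\tfrac12\G_\mu\slashed uP\ ,\qquad
\cD_{\hat e_i}=\hat\nabla_i-\frac1{4u}\big(u_i\Pi+2\G_{ij}u_jP\big)\ ,
\label{conn}
\ee
where $\slashed u=u_j\G_j$. We compute their commutators using $P\G_\mu=\G_\mu(1-P)$ and
$\slashed u\,\G_{ij}u_j=u_i\slashed u-|du|^2\G_i$, with $|du|^2=u_ju_j$. The result is
\be
\cR_{\mu\nu}=0\ ,\qquad \cR_{i\mu}=\tfrac12\G_\mu\tau_{ij}\G_jP\ ,\qquad
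\tau_{ij}\equiv\hat\nabla_i\hat\nabla_ju-\frac{|du|^2}{2u}\,\delta_{ij}\ .
\label{curv}
\ee
The Laplace equation for $H$ reads $u\hat\nabla^2u=3|du|^2$, and states that $\tau_{ij}$ is traceless.

For the Killing vectors we have $\nabla_ik_{I\mu}=-2n_ik_{I\mu}$ and $\nabla_\mu k_{I\nu}=\ell_{I\mu\nu}$, where
the constant matrix $\ell_I$ is the Lorentz part of $k_I$. Two sets of components of \eqref{int} become
\begin{align}
\tfrac14\s_3\G_\mu\tau_{ij}\G_jP\e&=-(2n_i+\slashed n\G_i\Pi)\Psi_\mu+\G_\mu\slashed n\,\Pi\,\Psi_i\ ,
\label{ia}\\
\ell_{I\mu\nu}\chi^I&=\slashed n\,\Pi\,(\G_\mu\Psi_\nu-\G_\nu\Psi_\mu)\ .
\label{ib}
\end{align}
The gradient of a non-constant harmonic function is non-zero on a dense open set. By continuity it is enough to
prove that $\Psi_a=0$ there. We do so in three steps.

\medskip\noindent
{\bf The direction of the gradient:} The $k_I$ preserve $H$, so that $n_i\Psi_i=0$. Contracting \eqref{ia} with
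$n_i$ we get
\be
|n|^2(2+\Pi)\Psi_\mu=-\tfrac14\s_3\G_\mu\,n_i\tau_{ij}\G_jP\e\ .
\ee
The matrix $2+\Pi$ is invertible, and the right side has $\Pi=-1$. Hence
\be
\Psi_\mu=\G_\mu\zeta\ ,\qquad \zeta=-\frac{1}{4|n|^2}\,\s_3\,n_i\tau_{ij}\G_jP\e\ ,\qquad \Pi\zeta=\zeta\ .
\label{zeta}
\ee

\medskip\noindent
{\bf The worldvolume directions:} Equation \eqref{ib} now reads
$\ell_{I\mu\nu}\chi^I=2\slashed n\,\G_{\mu\nu}\zeta$. Suppose that $\zeta\neq0$ at some point. Let
$\mathfrak l\subset\mathfrak{so}(1,3)=\mathfrak{sl}(2,\mathbb C)$ be the algebra spanned by the $\ell_I$. Every
$m^{\mu\nu}$ orthogonal to $\mathfrak l$ satisfies $m^{\mu\nu}\G_{\mu\nu}\zeta=0$. A spinor is a sum of doublets
of $\mathfrak{sl}(2,\mathbb C)$, and the annihilator of a non-zero doublet has real dimension two. Thus
$\dim\mathfrak l\ge4$. Being solvable, $\mathfrak l$ lies in a Borel subalgebra of $\mathfrak{sl}(2,\mathbb C)$.
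The latter has real dimension four, so the two coincide.

There is then an $h\in\ff$ whose Lorentz part is a boost acting on $\mathfrak l$ with eigenvalues $(1,1,0,0)$.
The kernel of the projection $\ff\to\mathfrak l$ is an ${\rm ad}_h$-invariant subspace of
$\mathbb R^{1,3}\oplus\mathfrak k$. The eigenvalues of ${\rm ad}_h$ are $(1,-1,0,0)$ on $\mathbb R^{1,3}$ and are
purely imaginary on $\mathfrak k$. The trace of ${\rm ad}_h$ on $\ff$ is therefore at least $2-1=1$, which
contradicts \eqref{solv}. We conclude that $\zeta=0$ and $\Psi_\mu=0$.

\medskip\noindent
{\bf The transverse directions:} Consider the open set where $P\e\neq0$. Clifford multiplication by a non-zero
transverse vector is invertible, so $\zeta=0$ implies $\tau_{ij}u_j=0$ there. Since
\be
\hat\nabla_i\frac{|du|^2}{u}=\frac2u\,\tau_{ij}u_j\ ,
\ee
we have $|du|^2=Cu$ with $C$ locally constant. It follows that $\hat\nabla^2u=3C$ and
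$\hat\nabla_i\hat\nabla_ju=\tau_{ij}+\frac12C\delta_{ij}$. On a Ricci-flat space the Bochner identity is
\be
\tfrac12\hat\nabla^2|du|^2=|\hat\nabla\hat\nabla u|^2+u_i\hat\nabla_i\hat\nabla^2u\ ,
\ee
and it gives $\frac32C^2=\tau_{ij}\tau_{ij}+\frac32C^2$. Thus $\tau_{ij}=0$ wherever $P\e\neq0$, and the left side
of \eqref{ia} vanishes everywhere. As $\Psi_\mu=0$, this equation gives $\Psi_i=0$. Every Killing spinor is again
inherited, which completes the proof of our main result.

\subsection{Other five-form backgrounds}

For TsT transformations along compact directions the dilatino equation gives the same conclusion for a wider
class of seeds. Take any seed with only a metric and a five-form, so that $\Delta=0$. Suppose that $\ff$ lies in
the algebra of a torus of symmetries, and that none of its non-zero elements is null everywhere.

The globally defined solutions of \eqref{master} form a finite-dimensional representation of a finite cover of
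the torus. After complexification they have a basis with $\cL_I\e=iq_I\e$ and real $q_I$. For such a solution
$\Psi^a=iv^a\e$, where $v=r^{IJ}q_Jk_I$, and the dilatino equation is $\slashed v\,\e=0$. A non-zero Killing spinor
vanishes nowhere, so $v^2=0$ everywhere. Hence $v=0$ and the spinor is inherited.

\section{The explicit Killing spinors of the marginal deformations}

We now take $X_6$ flat, with Cartesian coordinates $y^i$ and $\hat e_i=\partial_i$. Then $\tau_{ij}$ vanishes
identically only for a single stack in the near-horizon limit, $H=R^4/|y|^4$. For any other $H$, the curvature
\eqref{curv} forces $P\e=0$ on the Killing spinors of the seed. Integrating \eqref{conn} we recover the known
solution
\be
\e=H^{-1/8}\Big[\e_0+\big(H^{1/2}y^i\G_i-x^\mu\G_\mu\big)\eta_0\Big]\ ,\qquad
\Pi\e_0=\e_0\ ,\quad\Pi\eta_0=-\eta_0\ ,
\label{seed}
\ee
where $\e_0$ and $\eta_0$ are constant spinors of opposite chirality, and $\eta_0$ is present only in the
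conformal case.

Let $y^{2j+2}+iy^{2j+3}=\rho_je^{i\phi_j}$ for $j=1,2,3$, and let $H$ be independent of the angles. The
three-parameter deformation has
\be
\Theta=-\gamma_3\,\partial_{\phi_1}\wedge\partial_{\phi_2}-\gamma_1\,\partial_{\phi_2}\wedge\partial_{\phi_3}
-\gamma_2\,\partial_{\phi_3}\wedge\partial_{\phi_1}\neq0\ ,
\ee
and $\ff$ consists of the vectors $a_j\partial_{\phi_j}$ with $a_j\gamma_j=0$. The Kosmann derivatives along the
three angles act on $\e_0$ and $\eta_0$ as $\frac12(\G^{45},\G^{67},\G^{89})$, with eigenvalues
$\frac i2(\pm1,\pm1,\pm1)$. An invariant spinor exists only if one of these vectors is proportional to $\gamma_j$.
By section 4, for every distribution of branes the deformed background is supersymmetric if and only if
$|\gamma_1|=|\gamma_2|=|\gamma_3|$.

The signs can be absorbed in the angles, so we set $\gamma_j=\gamma$. Let $z_j=H^{1/2}\rho_j^2$, and let
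$\G_{\phi_j}$ be the gamma matrix along the unit vector in the direction $\phi_j$. Then
$\frac12\Theta_{ab}\G^{ab}=-\gamma\cV\,\Sigma$, where
\be
\cV=\sqrt{z_1z_2+z_2z_3+z_3z_1}\ ,\qquad
\Sigma=\frac1\cV\big(\sqrt{z_1z_2}\,\G_{\phi_1}\G_{\phi_2}+\hbox{cyclic}\big)\ ,\qquad\Sigma^2=-1\ .
\ee
A convenient frame for $\tilde g$ is obtained from the $e_a$ by stretching the plane of $\Theta$ by a factor
$(1+\gamma^2\cV^2)^{1/2}$. The two frames \eqref{frames} differ from it by rotations in that plane through the
angles $\mp\tan^{-1}(\gamma\cV)$. In this frame the general Killing spinor is therefore
\be
\tilde\e=H^{-1/8}\,e^{\frac12\tan^{-1}(\gamma\cV)\,\Sigma\,\s_3}
\Big[\e_0+\big(H^{1/2}y^i\G_i-x^\mu\G_\mu\big)\eta_0\Big]\ ,
\label{explicit}
\ee
where both constant spinors obey $\G^{45}=\G^{67}=\G^{89}$ in addition to the projections in \eqref{seed}.
There are exactly eight supercharges at the conformal point and exactly four away from it.

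As an example, consider the uniform disc of radius $r_0$ studied in \cite{HSZ1,HSZ2}. With
$\rho_1=(\rho^2+r_0^2)^{1/2}\sin\theta$ and $(\rho_2,\rho_3)=\rho\cos\theta\,(\sin\psi,\cos\psi)$, the spinor is
\eqref{explicit} with $\eta_0=0$ and
\be
H=\frac{R^4}{\rho^2(\rho^2+r_0^2\cos^2\theta)}\ ,\quad
\cV^2=R^4\cos^2\theta\,\frac{(\rho^2+r_0^2)\sin^2\theta+\rho^2\cos^2\theta\sin^2\psi\cos^2\psi}
{\rho^2+r_0^2\cos^2\theta}\ .
\ee
The spherical shell corresponds to the opposite sign of $r_0^2$. In the frame of \cite{HSZ2} one has
$\Sigma=\G^{78}$, and $\s_3$ acts as complex conjugation. For $r_0=0$ the exponential in \eqref{explicit} then
reproduces the $\gamma$-dependent rotation found there by direct integration.

\section{The number of supercharges}

Our main result reduces the counting of Killing spinors to linear algebra. We will now carry this out for all
deformations of $AdS_5\times S^5$ with $r\neq0$, so that $\dim\ff\geq2$.

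The Killing spinors of the seed form the odd part of $\mathfrak{psu}(2,2|4)$ \cite{FOF}. They can be regarded as
complex $4\times4$ matrices $M$, on which $(A,A')\in\mathfrak{su}(2,2)\oplus\mathfrak{su}(4)$ acts as $AM-MA'$. We
saw in section 4.1 that the matrices $A'$ in $\ff$ commute. Hence we can take
$A'=i\,{\rm diag}(\beta_1,\dots,\beta_4)$, where the $\beta_j$ are real linear functions on $\ff$ adding up to
zero. For each distinct function $\beta$ in this list, let $m_\beta$ be its multiplicity. Let $d_\beta$ be the
dimension of the subspace of $\mathbb C^{2,2}$ on which $A=i\beta$ for all elements of $\ff$. Imposing $AM=MA'$
column by column, we find that the number of real supercharges is
\be
N=2\sum_\beta m_\beta d_\beta\ ,\qquad \sum_\beta m_\beta=4\ ,\qquad\sum_\beta d_\beta\le4\ .
\ee

\subsection{The allowed values}

We will use three facts, in which $\dagger$ and orthogonality refer to the form of signature $(2,2)$.
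\begin{enumerate}
\item[(a)] The matrices $A$ and $A'$ cannot both be fixed matrices times one and the same linear function,
because $\dim\ff\ge2$.
\item[(b)] If the $A$ have three independent common eigenvectors with imaginary eigenvalues
$i\alpha_1,i\alpha_2,i\alpha_3$, they also have one with eigenvalue $-i(\alpha_1+\alpha_2+\alpha_3)$. Indeed, by
tracelessness this is the eigenvalue on the quotient by the three vectors. The line orthogonal to them is
invariant and is paired with that quotient by the form, so it has the same eigenvalue.
\item[(c)] If $m_\beta\geq3$ then $d_\beta\le2$. Otherwise $A-i\beta$ annihilates a fixed hyperplane, so that
$A=i\beta+i\lambda\,ww^\dagger$ for a fixed vector $w$ and a real linear function $\lambda$. Tracelessness gives
$4\beta=-\lambda\,w^\dagger w$. Then $A$ and $A'$ are both proportional to $\lambda$, against (a).
\end{enumerate}
We distinguish three cases according to the largest multiplicity.

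\medskip\noindent
{\bf Multiplicity four:} Here $A'=0$ and $N=8d_0$. By (c), $N=0$, $8$ or $16$.

\medskip\noindent
{\bf Multiplicity three:} The $\beta_j$ are $(x,x,x,-3x)$ with $x\neq0$, and $N=6d_x+2d_{-3x}$ with $d_x\le2$. The
choice $(d_x,d_{-3x})=(2,2)$ violates tracelessness, so $N\le14$. The value $N=10$ requires $(1,2)$. By (b) the
matrices $A$ are then simultaneously diagonal with eigenvalues $i(x,-3x,-3x,5x)$, against (a).

\medskip\noindent
{\bf Multiplicity at most two:} Now $N\le4\sum d_\beta\le16$. Equality requires $A$ to be diagonal, with all its
eigenvalues among the $i\beta$ of multiplicity two. If the $\beta_j$ are $(x,x,-x,-x)$ this contradicts (a). If
they are $(x,x,y,z)$ with $x,y,z$ distinct, it gives $A=ix$. Then $x=0$ and $z=-y$, again against (a).

The value $N=10$ can only arise for $(x,x,y,z)$, where $2x+y+z=0$. Up to the exchange of $y$ and $z$ it requires
$(d_x,d_y,d_z)=(2,1,0)$, $(1,2,1)$ or $(1,3,0)$. In the first case (b) gives $d_z\geq1$, a contradiction. In the
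second, tracelessness of $A$ gives $x=y$, which is excluded. In the third it gives $x=-3y$ and $z=5y$, against (a).

\medskip
We have shown that
\be
N\in\{0,\,2,\,4,\,6,\,8,\,12,\,14,\,16\}\ .
\label{list}
\ee
Each value is attained with a two-dimensional abelian $\ff$, that is, by a single TsT transformation in the
general sense which allows non-compact and non-spacelike directions. Let $x,y$ be coordinates on $\ff$, take the
form to be ${\rm diag}(1,1,-1,-1)$, and let $w=(1,0,1,0)^T$. Listing diagonal matrices by their entries, we have
\be
\begin{array}{c|c|c}
N&-iA&-iA'\\ \hline
0&(x,y,2y,-x-3y)&0\\
2&(x,y,2y,-x-3y)&(x,-x,0,0)\\
4&(x,y,2y,-x-3y)&(x,x,-x,-x)\\
6&(x,y,2y,-x-3y)&(x,x,x,-3x)\\
8&0&(0,x,y,-x-y)\\
12&(x,x,y,-2x-y)&(x,x,y,-2x-y)\\
14&(x,x,x,-3x)+y\,ww^\dagger&(x,x,x,-3x)
\end{array}
\ee
The entry with $N=8$ is the $\beta$-deformation. We turn next to the remaining value.

\subsection{The deformations with sixteen supercharges}

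The above analysis shows that $N=16$ if and only if $\ff$ lies in $\mathfrak{su}(2,2)$ and annihilates a
two-plane in $\mathbb C^{2,2}$. The full annihilator of a plane consists of the traceless matrices
$ih^{ab}w_aw_b^\dagger$, where $h$ is Hermitian and $w_1,w_2$ span the orthogonal plane. Up to $SU(2,2)$, a plane
is determined by the signature of the form restricted to it.

If this restriction is non-degenerate, the annihilator is $\mathfrak{su}(2)$ or $\mathfrak{su}(1,1)$. Then $\ff$,
having even dimension, would be two-dimensional and unimodular, hence abelian. Neither algebra has such a
subalgebra.

For the degenerate cases we use a basis in which $v^\dagger v=2\,{\rm Re}(\bar v_1v_3+\bar v_2v_4)$. The Poincar\'e
generators are then
\be
A=\begin{pmatrix}L&ip\\0&-\bar L^T\end{pmatrix}\ ,\qquad L\in\mathfrak{sl}(2,\mathbb C)\ ,\qquad p=\bar p^T\ .
\ee
If the restriction vanishes we can take the plane $v_3=v_4=0$, whose annihilator consists of the translations
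$P_\mu$. If it has rank one we can take $v_3=0$, $v_2=\mp v_4$. The annihilator is now three-dimensional,
\be
L=\begin{pmatrix}0&\pm ia\\0&0\end{pmatrix}\ ,\qquad p=\begin{pmatrix}b&a\\ \bar a&0\end{pmatrix}\ ,\qquad
a\in\mathbb C\ ,\quad b\in\mathbb R\ .
\ee
This is a Heisenberg algebra. Its center, parametrized by $b$, is the null translation $P_+$. The parameter $a$
multiplies the sum of a transverse translation and a null rotation commuting with it, so that after a dilatation
the other two generators are $P_1\pm M_{+2}$ and $P_2\mp M_{+1}$. Every two-dimensional subalgebra contains the
center, and all of them are related by rotations in the transverse plane. We conclude that, up to conformal
transformations, the deformations with sixteen supercharges are exactly
\be
r=\tfrac12\,\theta^{\mu\nu}P_\mu\wedge P_\nu\qquad\hbox{and}\qquad r=\gamma\,P_+\wedge(P_1\pm M_{+2})\ .
\ee
The first family gives the duals of non-commutative Yang--Mills theory \cite{NC}.

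\section{Conclusions}

A homogeneous Yang--Baxter deformation changes the supergravity fields non-linearly, but its effect on the Killing
spinor equations is a single term linear in the $r$-matrix, displayed in \eqref{master}. We have used this to find
every Killing spinor of the deformations of $AdS_5\times Y_5$ and of multicenter D3-brane solutions. All of them
are inherited from the seed, in contrast with the flat space example \eqref{wave}. In particular, the algebraic
counts of unbroken supercharges for bosonic unimodular $r$-matrices, such as those tabulated in \cite{BW1}, give
the full supersymmetry of the corresponding backgrounds. We have also obtained the explicit spinors of the
marginally deformed Coulomb branch solutions, and the complete list \eqref{list} of amounts of supersymmetry for
$AdS_5\times S^5$.

Our analysis does not cover non-unimodular $r$-matrices, which generically lead to generalized supergravity, or
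those involving supercharges, such as the unimodular Jordanian ones classified in \cite{BD}. It would be
interesting to know whether accidental Killing spinors appear in these cases.

\end{document}
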